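\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Modified equivariant cohomology and the Nielsen problem for profinite surface groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Kerckhoff proved that every finite group of outer automorphisms of a
surface group is induced by a finite group of homeomorphisms. We show
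that the corresponding statement for the \'etale fundamental group $\Pi$
of a complex projective curve is false in every genus $g\geq2$. For
infinitely many $g$, the group $\Out(\Pi)$ even contains a finite cyclic
group which cannot act faithfully on the surface. A localization theorem
shows that part of the classical theory survives. The group $\Out(\Pi)$
is virtually torsion-free, its Torelli subgroup is torsion-free, and its
elements of odd prime order satisfy the Riemann--Hurwitz formula.
\end{abstract}

\section{Introduction.}

Let $S$ be a compact Riemann surface of genus $g\geq2$, let $\pi$ be its
fundamental group, and let $\Pi=\Pi_g$ be the profinite completion of
$\pi$, that is, the \'etale fundamental group of $S$. With finite
coefficients, $\Pi$ and its open subgroups have the cohomology of $S$
and of its finite covers. One may therefore think of $\Pi$ as a surface,
and of a finite subgroup of $\Out(\Pi)$ as a group of symmetries of this
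surface. The symmetries of $S$ are examples, through the map
$\Out(\pi)\rightarrow\Out(\Pi)$. But $\Out(\Pi)$ is much larger than
$\Out(\pi)$. For instance, it receives the absolute Galois group of every
field over which a curve of genus $g$ is defined, in characteristic zero.

J.~Nielsen \cite{Nielsen} showed that every finite cyclic subgroup of
$\Out(\pi)$ is realized by an action on $S$, and S.~Kerckhoff
\cite{Kerckhoff} extended this to all finite subgroups. It follows that
they form finitely many conjugacy classes, that they obey the
Riemann--Hurwitz formula, and that they act faithfully on $H_1(S;\Z/m)$
for $m\geq3$ (cf \cite{SerreJacobi}). The \emph{profinite Nielsen
problem} asks whether every finite subgroup of $\Out(\Pi)$ is conjugate
to one induced by an action on $S$, which is allowed to reverse the
orientation.

The closest earlier results known to us are of two kinds. C.~Scheiderer
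\cite{ScheidererFree} described the automorphisms of order $p$ of a
finitely generated free pro-$p$ group. On the other hand, the torsion of
the completion of a given good discrete group is studied in
\cite{LochakSchneps}, \cite{MinasyanZalesskii} and \cite{BoggiZalesskii}.
These works use the cohomology of profinite groups in high degrees, and
so do we. They do not answer the question, since a finite extension of
$\Pi$ is neither a pro-$p$ group nor, a priori, the completion of a
discrete group.

The purpose of this paper is to solve this problem. The answer is
negative.

\begin{thmA}
\begin{enumerate}
\item For every $g\geq2$ and every set $A$ of primes, $\Out(\Pi_g)$
contains an involution whose trace on $H_1(\Pi_g;\Z_\ell)$ is $-2g$ for
$\ell\in A$ and $0$ for $\ell\notin A$. Hence there are continuously many
conjugacy classes of involutions which do not come from $S$.
\item Let $p\geq5$ and $q\equiv1 \pmod p$ be primes, and let
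$g=1+p(q-1)/2$. Then $\Out(\Pi_g)$ has an element of order $pq$, whereas
$\Out(\pi)$ has none.
\end{enumerate}
\end{thmA}

The smallest case of (2) is an element of order $55$ in genus $26$. We
also obtain torsion-free profinite groups which contain $\Pi_g$ as an
open subgroup and are not completions of finitely generated groups
(Proposition \ref{torsionfree}).

The consequences of the realization theorem must therefore be examined
one at a time. We prove that the following ones remain true.

\begin{thmB}
Let $g\geq2$ and let $p$ be a prime.
\begin{enumerate}
\item Every finite $p$-subgroup of $\Out(\Pi)$ acts faithfully on
$H^1(\Pi;\Z_p)$.
\item Put $m=2\prod_{\ell\leq 2g+1}\ell$, the product being over primes.
The kernel of the action of $\Out(\Pi)$ on $H^1(\Pi;\Z/m)$ is
torsion-free.
\item Suppose that $p$ is odd and that $\sigma\in\Out(\Pi)$ has order
$p$. The lifts of $\sigma$ of order $p$ in $\Aut(\Pi)$ form a finite
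number $s\neq1$ of $\Pi$-conjugacy classes, their fixed subgroups have
order prime to $p$, and there is an integer $h\geq0$ such that
$$2g-2=p(2h-2)+s(p-1).$$
\item The group $\Out(\Pi)$ has an element of order $p$ if and only if
$\Out(\pi)$ has one.
\end{enumerate}
\end{thmB}

The proof of Theorem B follows the method of R.~Swan \cite{Swan}. In
section 2 we attach modified cohomology groups to an element $\sigma$ of
order $p$. They are the abutment of a spectral sequence with initial
term $\Hh^a(\langle\sigma\rangle;H^b(\Pi;\Z_p))$. In section 3, a
localization theorem of C.~Scheiderer \cite{Scheiderer} computes them
from the fixed subgroups of the lifts of $\sigma$, which replace the
components of the fixed locus. The main point is then as follows. If two
invariant classes of degree one had a unit as intersection number, their
product would be detected on one fixed subgroup. That subgroup would
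contain a Sylow $p$-subgroup of $\Pi$, and this forces $\sigma=1$.

Both theorems are proved in section 4. For Theorem A, we cut a surface
along circles and glue it back by units of $\Zh$. The resulting group is
new, but the cyclotomic character allows us to undo the twist in a finite
cover.

We compare the two theorems in section 5. We do not settle the variant
of the problem in which the finite group is required to act trivially on
$H^2(\Pi;\Zh)$.

\section{Modified equivariant cohomology.}

Subgroups of profinite groups are closed and homomorphisms are
continuous. If the groups $H^n(H;\F_p)$ of a profinite group $H$ are
finite, we put $H^n(H;\Z_p)=\varprojlim H^n(H;\Z/p^k)$. Inverse limits of
finite groups are exact, so the usual exact sequences and spectral
sequences pass to the limit.

\subsection{Profinite surface groups.}

The group $\pi$ is good (cf \cite{SerreCG} I.2.6), so
$H^*(\Pi;\Z/n)=H^*(S;\Z/n)$ as rings, and $\Pi$ has cohomological
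dimension two. In particular $\Pi$ is torsion-free. An open subgroup $U$
of $\Pi$ is the completed fundamental group of a finite cover of $S$. In
terms of orientation classes, the restriction
$H^2(\Pi;\Z/n)\rightarrow H^2(U;\Z/n)$ is multiplication by $[\Pi:U]$.
Since $\Pi$ is finitely generated, its open characteristic subgroups form
a basis of neighbourhoods of $1$.

\begin{lem}\label{sylow}
\begin{enumerate}
\item The centre of $\Pi$ is trivial.
\item An automorphism $\tau$ of $\Pi$ which fixes pointwise a Sylow
$p$-subgroup of some open subgroup is the identity.
\item If $C$ is a subgroup of $\Pi$ and the restriction
$H^2(\Pi;\F_p)\rightarrow H^2(C;\F_p)$ is nonzero, then $C$ contains a
Sylow $p$-subgroup of $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be an open characteristic subgroup. A nontrivial element of
$\Pi/U$ acts on the corresponding cover without fixed points and
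preserves the orientation. By the Lefschetz formula, its trace on
$H_1(U;\Z_p)$ is $2$. This module has rank at least $4$, so $\Pi/U$ acts
faithfully on it. A central element therefore lies in every such $U$,
which proves (1).

Let $\tau$ fix pointwise a Sylow $p$-subgroup $P$ of an open subgroup
$V$, and take $U\subset V$. Then $P\cap U$ is a Sylow $p$-subgroup of
$U$, so it maps onto $H_1(U;\Z_p)$. Hence $\tau$ acts trivially on this
module. It follows that, for $x\in\Pi$, conjugation by $x$ and by
$\tau(x)$ induce the same automorphism of $H_1(U;\Z_p)$. Thus
$\tau(x)\in xU$ for all small $U$, which proves (2).

Under the hypothesis of (3), the restriction to any open subgroup
containing $C$ is nonzero. Every such subgroup then has index prime to
$p$, so a Sylow $p$-subgroup of $C$ is a Sylow $p$-subgroup of $\Pi$.
\end{proof}

By (1), the inverse image $\Gamma\subset\Aut(\Pi)$ of a finite subgroup
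$G$ of $\Out(\Pi)$ is an extension
$$1\rightarrow\Pi\rightarrow\Gamma\rightarrow G\rightarrow1.$$

\subsection{The spectral sequence.}

Until the end of section 4.1, $G$ is generated by an element $\sigma$ of
prime order $p$. We fix a generator $v$ of $H^2(G;\Z_p)\simeq\F_p$.

\begin{defn}
The \emph{modified cohomology} of $\Gamma$ is the graded ring
$$\Hh^*(\Gamma):=H^*(\Gamma;\Z_p)[v^{-1}].$$
We use the same notation for any subgroup of $\Gamma$ which maps onto $G$
and has finite cohomology groups with coefficients in $\F_p$.
\end{defn}

These groups have period two. They are $\F_p$-vector spaces, because
$pv=0$.

\begin{prop}\label{spectral}
There is a spectral sequence
$$E_2^{a,b}=\Hh^a(G;H^b(\Pi;\Z_p))\Longrightarrow\Hh^{a+b}(\Gamma).$$
If $z\in H^2(\Gamma;\Z_p)$ restricts to a generator of $H^2(\Pi;\Z_p)$,
then the image of $z$ in $\Hh^2(\Gamma)$ is nonzero.
\end{prop}

\begin{proof}
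Invert $v$ in the Hochschild--Serre spectral sequence. This operation is
exact and turns the cohomology of $G$ into Tate cohomology. There are
only three rows, so the result converges. The top row gives an edge map
$\Hh^2(\Gamma)\rightarrow\Hh^0(G;H^2(\Pi;\Z_p))$, which sends $z$ to the
class of its restriction to $\Pi$. If this restriction is a generator,
then $G$ acts trivially on $H^2(\Pi;\Z_p)$, and the class generates
$\Hh^0(G;\Z_p)=\F_p$.
\end{proof}

Every $\Z_p[G]$-lattice is of the form
\begin{equation}\label{lattice}
N\simeq\Z_p^{\,t}\oplus\Z_p[\zeta]^{c}\oplus\Z_p[G]^{f},
\end{equation}
where $\zeta$ is a primitive $p$-th root of unity (cf
\cite{HellerReiner}). One checks on the three indecomposable lattices
that
\begin{equation}\label{trace}
\dim\Hh^0(G;N)=t,\qquad \dim\Hh^1(G;N)=c,\qquad \tr(\sigma\mid N)=t-c,
\end{equation}
and that the pairing of $\Hh^0(G;N)$ with
$\Hh^0(G;\mathrm{Hom}(N,\Z_p))$, with values in $\F_p$, is perfect.

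\section{Localization.}

\subsection{The fixed subgroups.}

The following result is the case of $p$-rank at most one of the main
theorem of \cite{Scheiderer}. It is the profinite form of a theorem of
K.~Brown (cf \cite{Brown} X.7).

\begin{thm}[Scheiderer]\label{localization}
Let $\Gamma$ be a profinite group which has an open subgroup of finite
cohomological $p$-dimension and no subgroup isomorphic to $(\Z/p)^2$. Let
$T$ be the profinite space of its subgroups of order $p$, on which it
acts by conjugation. There is an integer $n_0$ such that, for $n\geq n_0$
and every discrete $p$-primary $\Gamma$-module $M$, the canonical map
$$H^n(\Gamma;M)\longrightarrow H^n(\Gamma;\mathcal{C}(T,M))$$
is bijective. Here $\mathcal{C}(T,M)$ is the module of continuous
functions from $T$ to $M$.
\end{thm}

This applies to our group $\Gamma$, since $\Pi$ is torsion-free of index
$p$. We identify $T$ with the set of lifts of $\sigma$ of order $p$. The
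stabilizer of $\tau\in T$ is $\langle\tau\rangle\times C_\tau$, where
$C_\tau\subset\Pi$ is the fixed subgroup of $\tau$. As
$\Gamma=\Pi\langle\tau\rangle$, the groups $\Gamma$ and $\Pi$ have the
same orbits on $T$.

\begin{cor}\label{fixed}
The set $T/\Pi$ is finite. Let $\tau_1,\dots,\tau_s$ represent its
elements and put $C_i=C_{\tau_i}$. The groups $H^b(C_i;\F_p)$ are finite,
and restriction gives an isomorphism
$$\Hh^*(\Gamma)\simeq\prod_{i=1}^s\Hh^*(\langle\tau_i\rangle\times C_i).$$
The $i$-th factor is isomorphic to $H^0(C_i;\F_p)\oplus H^2(C_i;\F_p)$ in
even degrees and to $H^1(C_i;\F_p)$ in odd degrees.
\end{cor}

\begin{proof}
Fix $j$ with $2j\geq n_0$. Let $T'\subset T$ be nonempty, open, closed
and invariant. The image of $v^j$ in
$H^{2j}(\Gamma;\mathcal{C}(T',\F_p))$ is nonzero, as one sees by
restricting to $\langle\tau\rangle$ and evaluating at $\tau$, for some
$\tau\in T'$. A partition of $T$ into such subsets thus has at most
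$\dim H^{2j}(\Gamma;\F_p)$ parts. This dimension is finite by the
Hochschild--Serre spectral sequence. So the profinite space $T/\Pi$ is
finite.

Theorem \ref{localization} and Shapiro's lemma now give
$$H^n(\Gamma;\Z/p^k)\simeq\prod_iH^n(\langle\tau_i\rangle\times C_i;\Z/p^k)
\qquad(n\geq n_0).$$
For $k=1$, the K\"unneth formula shows that the $H^b(C_i;\F_p)$ are
finite. We then pass to the limit over $k$ and invert $v$.

Finally, $H^*(G;\Z_p)$ is computed by the complex
$\Z_p\xrightarrow{0}\Z_p\xrightarrow{p}\Z_p\xrightarrow{0}\cdots$, whence
$$H^n(G\times C_i;\Z_p)\simeq H^n(C_i;\Z_p)\oplus\bigoplus_{j\geq1}H^{n-2j}(C_i;\F_p).$$
The last assertion follows, since $C_i$ has cohomological dimension at
most two.
\end{proof}

\subsection{A Lefschetz formula.}

Put $\chi(C_i)=\sum_b(-1)^b\dim H^b(C_i;\F_p)$.

\begin{prop}\label{lefschetz}
We have
$$\sum_{b=0}^2(-1)^b\,\tr(\sigma\mid H^b(\Pi;\Z_p))=\sum_{i=1}^s\chi(C_i).$$
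In particular the left-hand side vanishes if $T$ is empty.
\end{prop}

\begin{proof}
On each page of the spectral sequence \ref{spectral}, take the dimension
in total degree $0$ minus the dimension in total degree $1$. By
periodicity, this number does not depend on the page. On $E_2$ it is the
left-hand side, by (\ref{trace}). On $E_\infty$ it is the right-hand
side, by Corollary \ref{fixed}.
\end{proof}

\subsection{Invariant classes.}

\begin{prop}\label{key}
Suppose that $T$ is not empty. If $x,y\in H^1(\Pi;\Z_p)$ are invariant
under $\sigma$, then $x\cup y$ is divisible by $p$ in $H^2(\Pi;\Z_p)$.
\end{prop}

\begin{proof}
The group $\Gamma$ is a semidirect product of $\Pi$ and $G$. So the
invariant homomorphisms $x,y:\Pi\rightarrow\Z_p$ extend to homomorphisms
$\widetilde x,\widetilde y:\Gamma\rightarrow\Z_p$. Put
$z=\widetilde x\cup\widetilde y$, and suppose that $x\cup y$ is a
generator. By Proposition \ref{spectral}, $z$ is nonzero in
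$\Hh^2(\Gamma)$. By Corollary \ref{fixed}, it is nonzero in
$\Hh^2(\langle\tau_i\rangle\times C_i)$ for some $i$.

Now $\widetilde x$ and $\widetilde y$ vanish on $\tau_i$, because $\Z_p$
is torsion-free. The restriction of $z$ to
$\langle\tau_i\rangle\times C_i$ is therefore inflated from the class
$(x\cup y)|_{C_i}\in H^2(C_i;\Z_p)$. Since $p$ kills the modified
cohomology, this class is not divisible by $p$. Its reduction in
$H^2(C_i;\F_p)$ is then nonzero. By Lemma \ref{sylow}(3), $C_i$ contains
a Sylow $p$-subgroup of $\Pi$. By Lemma \ref{sylow}(2), $\tau_i$ is the
identity, which is absurd.
\end{proof}

\section{Application to the Nielsen problem.}

\subsection{Elements of prime order.}

\begin{thm}\label{faithful}
The element $\sigma$ acts nontrivially on $H^1(\Pi;\Z_p)$.
\end{thm}

\begin{proof}
Suppose that it acts trivially. The cup product is unimodular, so $T$ is
empty by Proposition \ref{key}, and $\sigma$ acts trivially on
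$H^2(\Pi;\Z_p)$. Proposition \ref{lefschetz} then gives $2-2g=0$.
\end{proof}

\begin{thm}\label{hurwitz}
Suppose that $\sigma$ acts trivially on $H^2(\Pi;\Z_p)$, as is always the
case for $p$ odd. Then the groups $C_i$ have order prime to $p$, we have
$s\neq1$, and
$$2g-2=p(2h-2)+s(p-1),$$
where $2h$ is the rank of $H^1(\Pi;\Z_p)^G$.
\end{thm}

\begin{proof}
Put $N=H^1(\Pi;\Z_p)$ and write it as in (\ref{lattice}). The cup product
is an invariant unimodular alternating form on $N$. It is nondegenerate
on $N^G\otimes\Q_p$, so the rank $t+f$ of $N^G$ is an even integer $2h$.

If $s=0$, Proposition \ref{lefschetz} gives $t-c=2$. Then
$2g=(t+f)+(p-1)(c+f)=2h+(p-1)(2h-2)$, as required. From now on $s\geq1$.

{\bf\emph{(a) We have $t=0$ and $H^1(C_i;\F_p)=0$.}}
The form identifies $N$ with its dual, so it induces a perfect pairing on
$\Hh^0(G;N)$. This pairing is zero by Proposition \ref{key}, hence $t=0$.
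The initial term of the spectral sequence is then concentrated in even
total degree, so the spectral sequence degenerates. We obtain
\begin{equation}\label{count}
\Hh^1(\Gamma)=0,\qquad\dim\Hh^0(\Gamma)=c+2.
\end{equation}
By Corollary \ref{fixed}, $H^1(C_i;\F_p)=0$.

{\bf\emph{(b) The order of $C_i$ is prime to $p$.}}
Let $C'$ be an open subgroup of $C_i$. Choose an open characteristic
subgroup $U_0$ of $\Pi$ with $U_0\cap C_i\subset C'$, and put $U=C'U_0$.
Then $U$ is stable under $\tau_i$, and the fixed subgroup of $\tau_i$ in
$U$ is $C'$. By Lemma \ref{sylow}(2), $\tau_i|_U$ has order $p$. It is
not inner, since $U$ is torsion-free with trivial centre. It acts
trivially on $H^2(U;\Z_p)$, since $H^2(\Pi;\Z_p)$ embeds equivariantly in
this module of rank one. We may thus apply (a) to $U$ and $\tau_i|_U$,
and we find $H^1(C';\F_p)=0$. No open subgroup of $C_i$ maps onto $\Z/p$,
so no finite quotient of $C_i$ has an element of order $p$.

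It follows that $H^b(C_i;\F_p)=0$ for $b>0$. Corollary \ref{fixed} and
(\ref{count}) give $s=c+2\geq2$. Finally $f=2h$ and
$2g=(p-1)(s-2)+2ph$, which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assertion (1) follows from Theorem \ref{faithful}, applied to an element
of order $p$ in the kernel. Assertion (3) is contained in Corollary
\ref{fixed} and Theorem \ref{hurwitz}.

By (1), an element of prime order $p$ gives an element of order $p$ of
$GL_{2g}(\Z_p)$. Since $[\Q_p(\zeta):\Q_p]=p-1$, we have $p\leq2g+1$. The
kernel of reduction modulo $p$ (modulo $4$ if $p=2$) in $GL_{2g}(\Z_p)$
is torsion-free. So this element is nontrivial modulo $m$, which proves
(2).

An element of order $p$ of $\Out(\pi)$ acts nontrivially on $H_1(S;\Z)$,
so it keeps its order in $\Out(\Pi)$. For the converse, we may suppose
$p$ odd, since the hyperelliptic involution exists in every genus. Take
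$h$ and $s$ as in (3). If $s\geq2$, there are $s$ nonzero elements of
$\Z/p$ with sum zero. If $s=0$, then $h\geq2$. In both cases a surface of
genus $h$ has a connected cyclic cover of degree $p$ with exactly $s$
branch points. This cover has genus $g$, which proves (4).
\end{proof}

\subsection{Twisted gluings.}

For $n\geq3$, let $F(n)$ be the profinite group with generators
$x_1,\dots,x_n$ and the single relation $x_1\cdots x_n=1$.

\begin{lem}\label{galois}
For every $\mu\in\Zh^\times$, there is an automorphism of $F(n)$ which
sends each $x_i$ to a conjugate of $x_i^\mu$.
\end{lem}

\begin{proof}
The group $F(n)$ is the geometric fundamental group of the complement of
$n$ rational points in $\mathbb{P}^1_\Q$, and the $x_i$ generate inertia
groups at these points. The outer action of
$\mathrm{Gal}(\overline\Q/\Q)$ preserves the conjugacy class of each
inertia group and acts on it by the cyclotomic character (cf
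\cite{SerreTopics} Chapter 7). This character maps onto $\Zh^\times$.
\end{proof}

This lemma is classical. G.~Wilkes \cite{Wilkes} used such automorphisms,
vertex by vertex as we do below, to compare the profinite completions of
graph manifold groups. The twisted relations in the next definition are
of the kind which occurs in Demushkin groups (cf \cite{Labute}).

\begin{defn}
A \emph{twisted graph} $X$ is a finite connected graph with legs, that
is, with some unpaired half-edges, together with the following data.
\begin{itemize}
\item For each vertex $w$, an ordering of the $n_w\geq3$ half-edges at
$w$. We denote by $F_w$ the group $F(n_w)$, with generators $x_k$ indexed
by these half-edges $k$.
\item For each edge $e$, an ordering $(e^-,e^+)$ of its halves and a
label $\lambda_e\in\Zh^\times$.
\item For each leg $l$, an integer $m_l\geq2$, called its order.
\end{itemize}
Let $\mathcal{G}(X)$ be the profinite groupoid whose objects are the
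vertices, generated by the groups $F_w$ and by one arrow $t_e$ from the
vertex of $e^+$ to that of $e^-$ for each edge, subject to the relations
\begin{equation}\label{relations}
t_e\,x_{e^+}\,t_e^{-1}=x_{e^-}^{-\lambda_e},\qquad x_l^{m_l}=1.
\end{equation}
We denote by $\Gamma(X)$ the automorphism group of an object of
$\mathcal{G}(X)$.
\end{defn}

Let $X_1$ be obtained from $X$ by replacing every label by $1$. By van
Kampen's theorem, $\Gamma(X_1)$ is the completed fundamental group of the
closed orientable orbifold of genus $b_1(X)$ with one cone point of order
$m_l$ for each leg. If $X'\rightarrow X$ is a finite connected covering
of graphs, we give $X'$ the induced data. Lifting generators and
relations shows that $\mathcal{G}(X')$ is a covering groupoid of
$\mathcal{G}(X)$. So $\Gamma(X')$ is the corresponding open subgroup of
$\Gamma(X)$.

We say that $X$ is \emph{balanced} if the product of the
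$\lambda_e^{\pm1}$ along every closed path is $1$, the sign recording the
direction in which $e$ is crossed.

\begin{prop}\label{untwist}
If $X$ is balanced, there is an isomorphism
$\Gamma(X)\simeq\Gamma(X_1)$ which preserves the conjugacy class of the
subgroup $\langle x_l\rangle$ for every leg $l$.
\end{prop}

\begin{proof}
Choose $\mu_w\in\Zh^\times$ for each vertex so that
$\mu_+=\lambda_e\mu_-$ for each edge $e$, where $\mu_\pm$ is the value at
the vertex of $e^\pm$. Lemma \ref{galois} gives automorphisms $\alpha_w$
of $F_w$ and elements $u_k\in F_w$ with
$\alpha_w(x_k)=u_kx_k^{\mu_w}u_k^{-1}$. Consider the profinite groupoid
freely generated by the $F_w$ and the $t_e$. It has an automorphism given
by $\alpha_w$ on $F_w$ and by $t_e\mapsto u_{e^-}t_eu_{e^+}^{-1}$. Up to
conjugation, this automorphism transforms (\ref{relations}) into
$$t_e\,x_{e^+}^{\mu_+}\,t_e^{-1}=x_{e^-}^{-\mu_+},\qquad x_l^{\mu_wm_l}=1.$$
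Raising to a power in $\Zh^\times$ is a bijection of any profinite group.
These relations are therefore equivalent to those of $X_1$, and we obtain
an isomorphism $\mathcal{G}(X)\simeq\mathcal{G}(X_1)$ with the required
property.
\end{proof}

\subsection{Subgroups which cannot be realized.}

\subsubsection{Involutions.}

\begin{proof}[Proof of Theorem A(1)]
Let $\eta\in\Zh^\times$ have components $\eta_\ell=-1$ for $\ell\in A$
and $\eta_\ell=1$ otherwise. Consider the profinite group
$$\Gamma=\langle x_0,\dots,x_g,r_0,\dots,r_g\mid
x_0\cdots x_g=1,\ r_i^2=1,\ r_ix_ir_i^{-1}=x_i^{\eta}\rangle$$
and the homomorphism $\Gamma\rightarrow\Z/2$ which kills the $x_i$ and
none of the $r_i$.

The associated double covering groupoid has two objects. It is generated
by two copies of $F(g+1)$, with generators $x_i$ and $x_i'$, and by two
lifts of each $r_i$. The relation $r_i^2=1$ says that these lifts are
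inverse arrows $t_i$ and $t_i^{-1}$. The two lifts of the last relation
are $t_ix_i't_i^{-1}=x_i^\eta$ and $t_i^{-1}x_it_i=(x_i')^{\eta}$. They
are equivalent, since $\eta^2=1$. The kernel is thus $\Gamma(X)$, where
$X$ has two vertices, no legs, and $g+1$ edges,  all with the same
orientation and the label $-\eta$. This graph is balanced and
$b_1(X)=g$. By Proposition \ref{untwist}, the kernel is isomorphic to
$\Pi_g$.

Let $\sigma_A\in\Out(\Pi_g)$ be the class of conjugation by $r_0$. Its
square is $1$. The space of coinvariants of $\sigma_A$ on
$H_1(\Pi_g;\Q_\ell)$ is $H_1(\Gamma;\Q_\ell)$. The latter is spanned by
the $x_i$, with the relations $\sum x_i=0$ and $(1-\eta_\ell)x_i=0$. Its
dimension is $0$ for $\ell\in A$ and $g$ otherwise. The trace of
$\sigma_A$ is accordingly $-2g$ or $0$, and in particular
$\sigma_A\neq1$.

The conjugacy class of $\sigma_A$ thus determines $A$. The traces of an
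element of $\Out(\pi)$ do not depend on $\ell$. So $\sigma_A$ is not
conjugate to such an element when $A$ and its complement are both
nonempty.
\end{proof}

\subsubsection{An order which does not occur on the surface.}

Let $p\geq5$ and $q\equiv1\pmod p$ be primes, and put $g=1+p(q-1)/2$.
Theorem A(2) follows from the next two propositions and from Nielsen's
theorem \cite{Nielsen}.

\begin{prop}\label{exists}
The group $\Z/q\times\Z/p$ embeds in $\Out(\Pi_g)$.
\end{prop}

\begin{proof}
Let $\lambda\in\Zh^\times$ have as $q$-component a root of unity of order
$p$, and all other components equal to $1$. Let $X$ have one vertex, one
loop with label $\lambda$, and one leg of order $q$. Then
$$\Gamma:=\Gamma(X)=\langle a,b,c,t\mid abc=1,\ c^q=1,\ tbt^{-1}=a^{-\lambda}\rangle.$$
The formulas
$$a\mapsto(1,0),\quad b\mapsto(-\lambda,0),\quad c\mapsto(\lambda-1,0),\quad t\mapsto(0,1)$$
define a surjection $\varphi:\Gamma\rightarrow\Z/q\times\Z/p$. We have
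$\varphi(c)\neq0$, since $\lambda\not\equiv1\pmod q$. Let $K$ be the
kernel of $\varphi$. Let $\delta:\Gamma\rightarrow\Zh$ send $t$ to $1$
and $a,b,c$ to $0$, and put $\Gamma'=\delta^{-1}(p\Zh)$. Then $K$ has
index $q$ in $\Gamma'$.

We have $\Gamma'=\Gamma(X')$, where $X'$ is a cycle of length $p$ with
one leg at each vertex. This graph is balanced because $\lambda^p=1$. By
Proposition \ref{untwist}, $\Gamma'$ is the completion of the fundamental
group $\Delta$ of a torus with $p$ cone points of order $q$. The cone
subgroups are conjugate in $\Gamma$ to $\langle c\rangle$, so they meet
$K$ trivially. Every element of finite order of $\Delta$ is conjugate
into a cone subgroup. Hence $K\cap\Delta$ is the fundamental group of a
closed orientable surface, of Euler characteristic
$-qp(1-1/q)=2-2g$. Thus $K\simeq\Pi_g$.

It remains to show that $\Gamma/K\rightarrow\Out(K)$ is injective. Its
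kernel is the image of the centralizer $Z$ of $K$ in $\Gamma$. The group
$Z$ is finite, since $K$ has trivial centre. It is therefore killed by
$\delta$, so $Z\subset\Gamma'$. But $\Gamma'/K$ is the group of a
branched covering of the torus by our surface, so it acts faithfully on
$H_1(K;\Zh)$. Hence $Z\subset K$.
\end{proof}

\begin{prop}
The group $\Z/q\times\Z/p$ does not act faithfully on the closed
orientable surface of genus $g$.
\end{prop}

\begin{proof}
Suppose that it does. The action preserves the orientation, as the order
is odd. Let $s$ be the number of fixed points of $\Z/q$ and let $k$ be
the genus of the quotient $S'$ of the surface by $\Z/q$. The
Riemann--Hurwitz formula reads
$$(p-s)(q-1)=2q(k-1).$$
So $p-s=qj$ for an integer $j$ with $j(q-1)=2(k-1)$. We have $j\leq0$
because $p<q$, and $j\geq0$ because $q-1>2$. Thus $s=p$ and $S'$ is a
torus.

The group $\Z/p$ acts faithfully on $S'$. Since $p\geq5$, it acts
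trivially on $H_1(S';\Z)$, and by the Lefschetz formula it has no fixed
point. It therefore permutes the $p$ branch points transitively. As the
two factors commute, the local monodromy is the same nonzero element
$\nu\in\Z/q$ at all of these points. The sum of the local monodromies is
zero, so $p\nu=0$ in $\Z/q$, a contradiction.
\end{proof}

\subsubsection{Extensions without torsion.}

A torsion-free discrete group which contains $\pi$ with finite index is
the fundamental group of a closed surface, by Kerckhoff's theorem. This
too fails after completion.

\begin{prop}\label{torsionfree}
Let $d,h\geq2$ and $g=d(h-1)+1$. There is a torsion-free extension
$1\rightarrow\Pi_g\rightarrow\Gamma\rightarrow\Z/d\rightarrow1$ such that
$\Gamma$ is not the profinite completion of any finitely generated group.
\end{prop}

\begin{proof}
Choose a prime $q\equiv1\pmod d$, and let $\lambda\in\Zh^\times$ have
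order $d$ at $q$ and be trivial elsewhere. Let $X$ have one vertex, no
legs, and $h$ loops with labels $\lambda,1,\dots,1$. Put
$\Gamma=\Gamma(X)$, and let $\delta:\Gamma\rightarrow\Zh$ be the exponent
of the generator $t_e$ of the first loop.

The cyclic cover of $X$ of degree $d$ which unwraps this loop is
balanced, and its first Betti number is $g$. So
$\delta^{-1}(d\Zh)\simeq\Pi_g$. An element of finite order is killed by
$\delta$, so it lies in this subgroup and is trivial. Finally,
$$\Gamma^{ab}\simeq\Zh^{2h-1}\times\Zh/(\lambda-1).$$
The $\ell$-part of this group has rank $2h-1$ for $\ell=q$ and $2h$ for
$\ell\neq q$. For the completion of a finitely generated group, this rank
is independent of $\ell$.
\end{proof}

\section{Conclusion.}

\subsection{Comparison of the two theorems.}

An element of odd prime order $p$ of $\Out(\Pi)$ behaves like a
homeomorphism of $S$ as long as it is observed with $p$-adic
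coefficients. The conjugacy classes of its lifts of order $p$ play the
role of isolated fixed points, and the Lefschetz and Riemann--Hurwitz
formulas hold. What fails is the agreement between different primes. The
involution $\sigma_A$ acts on $\ell$-adic homology like the hyperelliptic
involution for $\ell\in A$, and like a reflection for $\ell\notin A$.
Theorem A(2) shows that Theorem B(4) does not extend from prime orders to
products of two primes.

\subsection{Remaining questions.}

All the examples of section 4.3 come from twisting the orientation of the
circles along which the surface is glued. We do not know whether a finite
subgroup of $\Out(\Pi)$ which acts trivially on $H^2(\Pi;\Zh)$ is always
conjugate to one coming from $S$. Theorem B(2) embeds every finite
subgroup of $\Out(\Pi)$ in $GL_{2g}(\Z/m)$, so their orders are bounded
in terms of $g$. We do not know whether the classical bound $168(g-1)$
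holds.

\end{document}
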